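\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Levy}{L\'{e}vy~}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\supp}{\operatorname{supp}}

\title{Exact conditions for no ruin for the multivariate generalised Ornstein-Uhlenbeck process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A \Levy process $(U,L)$ in $\R^{d\times d}\times\R^d$ drives the
multivariate generalised Ornstein-Uhlenbeck (GOU) process
\[\ud V_t=\ud U_t\,V_{t-}+\ud L_t,\qquad V_0=z,\]
which is ruined when it leaves a given closed convex set. Assuming a
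rank condition on the infinite variation part of the noise, we give
necessary and sufficient conditions on the characteristic triplet for
the ruin probability to vanish. They hold in every dimension, with no
moment or independence assumptions. The absence of ruin forces a rigid
geometry: the closed convex hull of the attainable states does not
depend on the time horizon, and it is a cylinder over a closed
homogeneous convex domain in the sense of Vinberg. Every such domain
occurs. We also treat non-convex solvency sets and certain ruin.
Without the rank condition there is no algorithmic criterion: for one
fixed, stationary, hypoelliptic GOU and one half-space, it is
undecidable which rational initial capitals are free of ruin.
\end{abstract}

\section{Introduction and Notation}

Let $(U,L)$ be a \Levy process, where $U$ takes values in the
$d\times d$ matrices and $L$ in $\R^d$. The multivariate generalised
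Ornstein-Uhlenbeck (GOU) process started at $z\in\R^d$ is the solution
of
\begin{equation}\label{GOU}
V_t=z+\int_0^t\ud U_s\,V_{s-}+L_t.
\end{equation}
For $d=1$ this includes the usual GOU
$e^{\xi_t}(z+\int_0^te^{-\xi_{s-}}\ud\eta_s)$: take $U$ with
stochastic exponential $e^\xi$, and $L=\eta+[\eta,U]$. The general
theory for $d\ge2$ is due to Behme and Lindner \cite{BL}. In risk
theory $V$ records the reserves of several companies, $L$ their
premiums less claims, and $U$ their investment returns and transfers.
Ruin occurs when $V$ leaves a solvency set $C$, such as an orthant or
the half-space where the total reserve is non-negative. In volatility
modelling $C$ is the cone of positive semidefinite matrices, and a
model is admissible only if ruin is impossible.

In this paper we determine when the ruin probability is zero. For
$d=1$ the answer was found by Bankovsky and Sly \cite{BS}. They
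showed, in contrast with the independent case studied by Paulsen
\cite{Paulsen}, that dependence between $\xi$ and $\eta$ can rule out
ruin even when $\eta$ is not increasing. Bankovsky \cite{Bank} went on
to treat certain ruin. Both papers rest on the order of the real line.
The process has a lower bound, and so one need only test the half-lines
$[u,\infty)$ for invariance.

For $d\ge2$ two kinds of result are available. The first decides
whether a \emph{prescribed} set is invariant. See Filipovi\'c et al.\
\cite{FTT} and Abi Jaber \cite{AJ} for general jump-diffusions, and
Pigorsch and Stelzer \cite{PS} and Benth and Karbach \cite{BK} for
linear models in cones. However, no ruin means that \emph{some}
invariant set contains $z$ and lies in $C$, and the candidates now
form an infinite-dimensional family. The second kind consists of
support theorems (Stroock and Varadhan \cite{SV}, Simon \cite{Simon},
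Kulik \cite{Kulik}), which turn the question into a reachability
problem for a control system but do not solve that problem. Kunita
\cite{Kunita} showed that a diffusion has full support if its noise
fields satisfy the Lie rank condition at every point. In that case
ruin is always possible. We assume the rank condition at a single
point, which leaves room for a large family of processes without
ruin. To our knowledge these have not been classified before.

Section 2 states the main results. Theorem \ref{main} gives exact
conditions for no ruin. As in dimension one, there is an algebraic
condition on the noise, a condition on the jumps, and an inequality
for the drift. Theorem \ref{structure} identifies the regions to which
$V$ can be confined as the cylinders over homogeneous convex domains.
Theorem \ref{nonconvex} treats arbitrary closed solvency sets, and
Theorem \ref{certain} gives exact conditions for two forms of certain
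ruin. These theorems do not cover degenerate noise, and in particular
they do not cover noise of finite variation. Theorem
\ref{undecidable} shows that some such restriction is unavoidable,
even for diffusions with smooth transition densities.

Section 3 describes the sets which replace the lower bound function of
\cite{BS}, together with the geometric results we need. The geometry
uses ideas of Koszul \cite{Koszul}, Vinberg \cite{Vinberg} and Shima
\cite{Shima}. All proofs are in Section 4.

\subsection{Notation}

Let $\fa$ be the space of affine vector fields $X=(A,b)$ on $\R^d$,
with a Euclidean norm $|\cdot|$, and write $Xx:=Ax+b$. We identify $X$
with the matrix $\left(\begin{smallmatrix}A&b\\0&0\end{smallmatrix}\right)$
and a point $x$ with the column $(x,1)$. Then $\fa$ is closed under
matrix products, and $I+X$ and $e^X$ are affine maps of $\R^d$.

The driving process $Y:=(U,L)$ takes values in $\fa$ and has
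L\'evy-It\^o decomposition
\[
Y_t=\gamma t+B_t+\int_{|X|\le1}X\,\big(N_t(\ud X)-t\Pi(\ud X)\big)
+\int_{|X|>1}X\,N_t(\ud X).
\]
Here $B_t=\sum_{i=1}^kX_iB_t^i$ with $X_i\in\fa$ and independent
standard Brownian motions $B^i$, and $\Pi$ is the \Levy measure. We
have $V_t=\Phi_tz$, where the random affine map $\Phi_t$ solves
$\ud\Phi_t=\ud Y_t\,\Phi_{t-}$ with $\Phi_0=I$. Its linear part
$\Phi_t^\circ$ solves the \emph{homogeneous equation}, driven by
$(U,0)$. We say that \emph{the jumps are invertible} if
$\det(I+X)\ne0$ for $\Pi$-almost all $X$. In that case $\Phi_t$ and
$\Phi_{t-}$ are a.s.\ invertible for all $t$, since $\det\Phi$ is a
scalar stochastic exponential with no jump to zero. We assume this
only where stated.

For a non-empty closed set $C\subset\R^d$ and $0<T\le\infty$, put
\[
T_z:=\inf\{t\ge0:\Phi_tz\notin C\},\qquad
\psi(z,T):=P(T_z<T),\qquad \psi(z):=\psi(z,\infty).
\]
Let $\Gamma_t$ be the support of the law of $\Phi_t$. The
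\emph{attainable set} is
\[S_T(z):=\overline{\textstyle\bigcup_{0\le t<T}\Gamma_tz},\]
and $K_T(z)$ denotes its closed convex hull. We call $z$
\emph{spanning} if $S_\infty(z)$ lies in no hyperplane. A closed set
$S$ is \emph{absorbing} if $\Gamma_tS\subset S$ for all $t$.
Equivalently, $V$ a.s.\ never leaves $S$ when started in $S$.

\section{Ruin Probability Results}

The conditions are stated in terms of a Lie algebra read off from the
triplet. For a linear functional $\ell$ on $\fa$, the real \Levy
process $\ell(Y)$ has finite variation iff
\begin{equation}\label{fv}
\ell(X_1)=\dots=\ell(X_k)=0\quad\text{and}\quad
\int_{|X|\le1}|\ell(X)|\,\Pi(\ud X)<\infty.
\end{equation}
Let $\fm$ be the common kernel of these functionals. It is the
smallest subspace modulo which $Y$ has finite variation, and for
continuous $Y$ it is the span of the $X_i$. Let $p$ be the orthogonal
projection of $\fa$ with kernel $\fm$. The \emph{corrected drift} is
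\[
X_0:=\gamma-\frac12\sum_{i=1}^kX_i^2-\int_{|X|\le1}p(X)\,\Pi(\ud X),
\]
where the integral converges by (\ref{fv}). Let $\fh$ be the Lie
algebra generated by $\fm$. Let $H$ be the group generated by
$\{e^X:X\in\fm\}$, which is the connected Lie group with Lie algebra
$\fh$.

A point $x$ is \emph{regular} if $\fh x:=\{Xx:X\in\fh\}$ equals
$\R^d$, and $V$ is \emph{nondegenerate} if some point is regular. It
is enough, for example, that the diffusion matrix be invertible at one
point. For nondegenerate $V$ the regular points form the complement of
a proper algebraic set. They are therefore dense, and they have
finitely many connected components \cite{BPR}. We call these
components \emph{cells}. The orbit of a regular point is open and
connected, so the cells are exactly the open orbits of $H$.

\begin{theorem}[Exact conditions for no ruin]\label{main}
Let $C$ be closed and convex, let $z$ be regular, and let
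$0<T\le\infty$. Then $\psi(z,T)=0$ if and only if there are a
symmetric positive semidefinite matrix $G$ and a vector $v$ with the
following properties. First,
\begin{equation}\label{noise}
G(Az+b)=A^\top Gv\quad\text{and}\quad A(\ker G)\subset\ker G
\qquad\text{for all }(A,b)\in\fh.
\end{equation}
Second, let $D$ be the connected component of $z$ in
\begin{equation}\label{domain}
\{x\in\R^d:\fh x+\ker G=\R^d\},
\end{equation}
which is convex whenever (\ref{noise}) holds. Then $D\subset C$, and
\begin{align}
x+Xx&\in\overline D&&\text{for all }x\in\overline D
 \text{ and }X\in\supp\Pi,\label{jumps}\\
\langle n,X_0x\rangle&\ge0&&\text{for all }x\in\partial D
 \text{ and inward normals }n\text{ at }x.\label{drift}
\end{align}
In particular, if ruin is possible at all, then it is possible in an
arbitrarily short time.
\end{theorem}

Some special cases show how the conditions are used.

\begin{remark}\label{examples}
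\begin{enumerate}
\item Take the usual one-dimensional GOU and $C=[0,\infty)$.
Nondegeneracy means that $(U,L)$ has infinite variation. We need
$G>0$, and (\ref{noise}) then says that every field in $\fh$ vanishes
at $u:=z-v$. So $L+uU$ has finite variation, and $D\subset C$ means
that $D=(u,\infty)$ with $0\le u<z$. Conditions (\ref{jumps}) and
(\ref{drift}) say that $L+uU$ has no negative jumps and has
non-negative drift. This is the subordinator criterion of \cite{BS},
written in terms of $(U,L)$.

\item Let $d=2$, $C=\{y\ge0\}$, $\Pi=0$, and take the two noise fields
$X_1(x,y)=(1,2x)$ and $X_2(x,y)=(x,2y)$. They span $\fh$, and the
cells are the two sides of the parabola $y=x^2$. At $z=(0,1)$,
(\ref{noise}) holds with $G=\operatorname{diag}(2,1)$ and $v=(0,1)$,
and $D=\{y>x^2\}$. Write
\[X_0(x,y)=(a_1x+a_2y+a_3,\;c_1x+c_2y+c_3).\]
A regular point $z$ has $\psi(z)=0$ iff it lies above the parabola,
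$a_2=0$, and
\[(c_2-2a_1)x^2+(c_1-2a_3)x+c_3\ge0\quad\text{for all }x\in\R.\]
The half-plane $C$ is never absorbing here, so testing $C$ for
invariance would miss these cases.

\item Let $\R^d$ be the space of symmetric matrices of a given size,
and let $\fh$ consist of all maps $x\mapsto ax+xa^\top$. The cells are
the sets of invertible matrices of given signature. Suppose
$C\ne\R^d$. The convex hull of an indefinite cell is the whole space,
so ruin is possible from each of its points. From a positive definite
$z$ there is no ruin iff $C$ contains the whole positive semidefinite
cone and this cone satisfies (\ref{jumps}) and (\ref{drift}).

\item If $\fh$ contains a constant field $(0,b)$, then (\ref{noise})
forces $Gb=0$. Thus additive noise of infinite variation which is
independent of $U$ makes $D$ a cylinder in its direction. It can be
held back only through dependence on $U$, as happens in (2).
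\end{enumerate}
\end{remark}

A \emph{homogeneous convex domain} is an open convex set which
contains no line and on which its affine automorphisms act
transitively. Examples are orthants, Lorentz cones, cones of positive
definite matrices and interiors of paraboloids. We allow a single
point as the domain of dimension zero. Vinberg \cite{Vinberg} gave an
algebraic description of all such domains. Call a non-empty open
convex $H$-invariant set a \emph{chamber}.

\begin{theorem}[Geometry of no ruin]\label{structure}
Suppose $V$ is nondegenerate.
\begin{enumerate}
\item There are finitely many chambers. Each is the product of a
linear subspace and a homogeneous convex domain.
\item Let $z$ be spanning, as it is whenever it is regular. Then
$K_T(z)$ does not depend on $T$. It is the smallest of the sets
$\overline D$ which contain $z$, where $D$ is a chamber satisfying
(\ref{jumps}) and (\ref{drift}). For convex $C$ we have $\psi(z,T)=0$
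iff this set lies in $C$.
\item If $z$ is regular and $K_T(z)$ contains no line, then
$S_T(z)=K_T(z)$.
\end{enumerate}
Conversely, the closure of every product of a linear subspace and a
homogeneous convex domain is the attainable set of some nondegenerate
GOU.
\end{theorem}

Convexity of $C$ fails for simultaneous ruin, where all the reserves
must be negative together. The next theorem covers such cases.

\begin{theorem}\label{nonconvex}
Suppose the jumps are invertible and $z$ is regular. Then $S_T(z)$
does not depend on $T$. It is the smallest union $S$ of closures of
cells such that $z\in S$ and
\[
(I+X)S\subset S\quad(X\in\supp\Pi),\qquad e^{tX_0}S\subset S\quad(t\ge0).
\]
For any closed set $C$, we have $\psi(z,T)=0$ iff $S\subset C$.
\end{theorem}

The chambers also govern certain ruin. Say that a chamber is
\emph{safe for $C$} if it lies in $C$ and satisfies (\ref{jumps}) and
(\ref{drift}). For convex $C$, let $C^\infty:=\{y:C+y\subset C\}$ be
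its recession cone.

\begin{theorem}\label{certain}
Suppose $V$ is nondegenerate, every point is spanning, and $C$ is
closed and convex.
\begin{enumerate}
\item Suppose $V$ has a stationary law and $\Phi_t^\circ\to0$ a.s.
Then $\psi(z)=1$ for all $z$ iff no chamber is safe for $C$.
\item Suppose the jumps are invertible, the homogeneous equation is
nondegenerate, and every non-zero point is spanning for it. Then
$\sup_zE(T_z)<\infty$ iff no chamber of $V$ is safe for $C$ and no
chamber of the homogeneous equation is safe for $C^\infty$. In this
case $\sup_zP(T_z>t)$ decays exponentially in $t$.
\end{enumerate}
\end{theorem}

The first part is a multivariate form of Theorem 1(1) of \cite{Bank}.
The second has no analogue for the usual one-dimensional GOU, whose
homogeneous equation always preserves $(0,\infty)$. When its
conditions hold, no amount of initial capital postpones ruin for long.

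Nondegeneracy is the strong form of H\"ormander's condition, in which
brackets with the drift are not used. Our last theorem shows that it
cannot be replaced by the weak form.

\begin{theorem}\label{undecidable}
There are a dimension $d$, a GOU in $\R^d$ with $\Pi=0$ and rational
$\gamma,X_1,\dots,X_k$, and a rational half-space $C$, with the
following properties.
\begin{enumerate}
\item $V$ has a stationary law and smooth transition densities.
\item For each $0<T\le\infty$, no algorithm decides, given
$z\in\mathbb Q^d$, whether $\psi(z,T)=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item In the setting of Theorems \ref{main} and \ref{nonconvex} the
question is decidable. Suppose $\fm$, $X_0$ and $z$ are given by
algebraic numbers, and $\supp\Pi$ and $C$ are given by polynomial
inequalities with algebraic coefficients. Then the cells are
computable semialgebraic sets. The closures of the chambers are the
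convex unions of closures of cells, as the proof of Theorem
\ref{chambers} shows. Each of the finitely many candidates can be
tested by quantifier elimination \cite{BPR}.

\item For compound Poisson noise, undecidability is to be expected
from the theory of probabilistic automata (Paz \cite{Paz}). Theorem
\ref{undecidable} shows that it persists for smooth diffusions. The
proof combines Matiyasevich's theorem \cite{Mat} with Richardson's
device \cite{Rich} of detecting integers by the sine function.

\item Under the assumptions of Theorem \ref{certain}(1), $V_t$
converges in law to the stationary law. The support of that law
therefore equals $S_\infty(z)$ for each of its points $z$, and
Theorems \ref{structure} and \ref{nonconvex} apply to it.
\end{enumerate}
\end{remark}

\section{Technical Results of Interest}

We first record when a given set is absorbing. The criterion has the
same form as those of \cite{FTT,AJ}. We include a proof because we
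impose no moment conditions. Nondegeneracy is not assumed until
Theorem \ref{chambers}.

\begin{proposition}\label{invariance}
A closed set $S$ is absorbing if and only if
\begin{enumerate}
\item[(a)] $HS=S$;
\item[(b)] $(I+X)S\subset S$ for all $X\in\supp\Pi$;
\item[(c)] $e^{tX_0}S\subset S$ for all $t\ge0$.
\end{enumerate}
\end{proposition}

The attainable sets take the place of the lower bound function of
\cite{BS}. Part 3 of the next theorem expresses a principle familiar
from \cite{Kunita} and from control theory \cite{JK}: the process can
move along the noise fields in either direction, in arbitrarily little
time.

\begin{theorem}\label{attainable}
For all $z\in\R^d$ and $0<T\le\infty$ the following hold.
\begin{enumerate}
\item $\psi(z,T)=0$ iff $S_T(z)\subset C$.
\item $\Gamma_sS_T(z)\subset S_{T+s}(z)$. The set $S_\infty(z)$ is the
smallest absorbing set containing $z$, and $K_\infty(z)$ is the
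smallest convex one.
\item $HS_T(z)=S_T(z)$.
\item If $T\mapsto S_T(z)$ takes only finitely many values, then it is
constant. The same is true of $T\mapsto K_T(z)$. The affine hull of
$S_T(z)$ never depends on $T$.
\end{enumerate}
\end{theorem}

The ruin problem is thus reduced to finding the convex $H$-invariant
sets. One open orbit is enough to make them rigid.

\begin{theorem}\label{chambers}
Suppose $V$ is nondegenerate.
\begin{enumerate}
\item There are finitely many chambers.
\item Let $D$ be a chamber, and let $E$ be the linear space of
directions of the lines contained in $D$. Then $H$ acts transitively
on $D/E$, which is therefore a homogeneous convex domain.
\item Let $z$ be regular. The chambers containing $z$ are exactly the
connected components of $z$ in the sets (\ref{domain}), where $G$ is
symmetric positive semidefinite and $(G,v)$ satisfies (\ref{noise})
for some $v$. For such a chamber, $E=\ker G$.
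\end{enumerate}
\end{theorem}

\begin{remark}
The matrix $G$ is the Hessian at $z$ of a convex function which $H$
preserves up to additive constants. The relation between such
functions and convexity of open orbits is due to Koszul \cite{Koszul},
Vinberg \cite{Vinberg} and Shima \cite{Shima}. Our proof follows their
method, and is given in full in the form needed here.
\end{remark}

\section{Proofs}

We use the following theorem of Bony and Brezis \cite{Bony,Brezis}.
Let $S$ be closed. Call $n$ an \emph{inward normal} at $x\in S$ if
\begin{equation}\label{normal}
2\langle n,y-x\rangle+|y-x|^2\ge0\qquad\text{for all }y\in S.
\end{equation}
Then, for $X\in\fa$, we have $e^{tX}S\subset S$ for all $t\ge0$ iff
$\langle n,Xx\rangle\ge0$ for all such pairs $(x,n)$. For convex $S$,
(\ref{normal}) is equivalent to $\langle n,y-x\rangle\ge0$ on $S$. So
for $S=\overline D$, condition (c) of Proposition \ref{invariance} is
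the same as (\ref{drift}).

\begin{proof}[Proof of Proposition \ref{invariance}]
For $0<\epsilon\le1$ let $J^\epsilon$ be the compensated sum of the
jumps of size at most $\epsilon$, and put
\[
\gamma_\epsilon:=\gamma-\int_{\epsilon<|X|\le1}X\,\Pi(\ud X),\qquad
Y_t^\epsilon:=\gamma_\epsilon t+B_t+J_t^\epsilon.
\]
Let $\Phi^\epsilon$ be the flow driven by $Y^\epsilon$. The process
$Y-Y^\epsilon$ is compound Poisson and independent of $Y^\epsilon$.

\emph{Necessity.} Let $S$ be absorbing and $x\in S$. Conditioning on
the event that $Y-Y^\epsilon$ has no jump in $[0,t]$ shows that
$\Phi_t^\epsilon x\in S$ a.s. If $\Pi(|X|>\epsilon)>0$, condition
instead on exactly one jump. As $t\downarrow0$, the conditional law of
$\Phi_tx$ converges to that of $(I+\Delta)x$, where the law of
$\Delta$ is the normalised restriction of $\Pi$ to $\{|X|>\epsilon\}$.
Since $S$ is closed and $\epsilon$ is arbitrary, (b) follows.

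Fix $\epsilon$ and write $\Phi_t^\epsilon=I+Y_t^\epsilon+R_t$, where
$R_t=\int_0^t\ud Y_s^\epsilon(\Phi_{s-}^\epsilon-I)$. The jumps of
$Y^\epsilon$ are bounded and $E\Phi_t^\epsilon=e^{t\gamma_\epsilon}$.
The usual moment estimates give, as $t\downarrow0$,
\begin{equation}\label{moments}
\|\Phi_t^\epsilon-I\|_2=O(t^{1/2}),\quad \|R_t\|_2=O(t),\quad
\|R_t\|_4=o(1),\quad ER_t=O(t^2).
\end{equation}
Also $t^{-1/2}J_t^\epsilon\to0$ in probability, because $J^\epsilon$
has no Gaussian part. Hence $t^{-1/2}(\Phi_t^\epsilon x-x)$ converges
in law to $B_1x$. Let $n$ be an inward normal at $x$. Put
$y=\Phi_t^\epsilon x$ in (\ref{normal}) and divide by $t^{1/2}$. In
the limit, the centred Gaussian variable $\langle n,B_1x\rangle$ is
a.s.\ non-negative. Thus
\begin{equation}\label{tangent}
\langle n,X_ix\rangle=0,\qquad i=1,\dots,k.
\end{equation}

This holds for every pair $(x,n)$, so $e^{-B_t}$ maps $S$ into $S$.
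We may therefore put $y=e^{-B_t}\Phi_t^\epsilon x$ in (\ref{normal}).
Now
\[
e^{-B_t}\Phi_t^\epsilon=e^{-B_t}(I+B_t)
+e^{-B_t}(\gamma_\epsilon t+J_t^\epsilon)+e^{-B_t}R_t.
\]
The first term is $I-\frac12B_t^2+O(t^{3/2})$ in $L^2$. By
independence, the second has mean $\gamma_\epsilon t+O(t^2)$ and
equals $J_t^\epsilon+O(t)$ in $L^2$. By (\ref{moments}) and the
Cauchy-Schwarz inequality, the third has mean $O(t^{3/2})$ and $L^2$
norm $o(t^{1/2})$. Take expectations in (\ref{normal}), divide by $t$
and let $t\downarrow0$. With $\ell(X):=\langle n,Xx\rangle$ we obtain
\begin{equation}\label{key}
2\ell\Big(\gamma-\frac12\sum_iX_i^2\Big)
-2\int_{\epsilon<|X|\le1}\ell(X)\,\Pi(\ud X)
+\int_{|X|\le\epsilon}|Xx|^2\,\Pi(\ud X)\ge0.
\end{equation}
By (b) and (\ref{normal}), $2\ell(X)\ge-|Xx|^2$ on $\supp\Pi$. So the
negative part of $\ell$ is $\Pi$-integrable on $\{|X|\le1\}$. By
(\ref{key}) the positive part is integrable there too. Together with
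(\ref{tangent}) this shows that $\ell$ satisfies (\ref{fv}). Hence
$\ell$ vanishes on $\fm$, and $\ell\circ p=\ell$. Letting
$\epsilon\downarrow0$ in (\ref{key}) gives $\ell(X_0)\ge0$. The
Bony-Brezis theorem now gives (a) and (c).

\emph{Sufficiency.} Assume (a), (b) and (c). By the Bony-Brezis
theorem,
\begin{equation}\label{wedge}
e^{t(X_0+X)}S\subset S\qquad\text{for all }t\ge0\text{ and }X\in\fm.
\end{equation}
Consider the equation driven by
\[
\widetilde Y_t^\epsilon:=Y_t-J_t^\epsilon
-t\int_{|X|\le\epsilon}p(X)\,\Pi(\ud X).
\]
It has finitely many jumps on bounded intervals, and they preserve $S$
by (b). Between jumps it is a Stratonovich equation with noise fields
$X_i\in\fm$ and drift
\[
X_0-\int_{\epsilon<|X|\le1}\big(X-p(X)\big)\,\Pi(\ud X)\in X_0+\fm.
\]
By the Wong-Zakai theorem \cite[Ch.~VI]{IW}, the solution of this
equation is the limit in probability of the solutions driven by
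piecewise linear interpolations of the $B^i$. These stay in $S$ by
(\ref{wedge}). So $S$ is absorbing for $\widetilde Y^\epsilon$.
Finally, $Y-\widetilde Y^\epsilon\to0$ in the semimartingale
$\mathcal H^2$ norm on bounded intervals. The corresponding solutions
therefore converge in probability \cite[Ch.~V, \S4]{Protter}, and $S$
is absorbing for $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{attainable}]
Since $V$ is right-continuous and $C$ is closed, $\psi(z,T)=0$ iff
$P(V_t\in C)=1$ for each $t<T$. This gives Part 1. Next,
$\Phi_{s+t}=\Phi_s'\Phi_t$, where $\Phi_s'$ has the law of $\Phi_s$
and is independent of $\Phi_t$. Hence
\begin{equation}\label{semigroup}
\Gamma_{s+t}=\overline{\Gamma_s\Gamma_t}.
\end{equation}
Part 2 follows, since the maps in $\Gamma_s$ are affine.

For Part 3, note that $(V_t,t)$ is a GOU in $\R^{d+1}$. Its group $H$
is the original one, acting on the first $d$ coordinates. The closure
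of $\{(gz,t):t\ge0,\ g\in\Gamma_t\}$ is absorbing for this process by
Part 2, so it is $H$-invariant by Proposition \ref{invariance}. Let
$h\in H$, $t<T$ and $g\in\Gamma_t$. Then $(hgz,t)$ is a limit of
points $(g_jz,t_j)$ with $g_j\in\Gamma_{t_j}$. Eventually $t_j<T$, so
$hgz\in S_T(z)$. This proves Part 3.

For Part 4, let $M_T$ stand for $S_T(z)$, for $K_T(z)$, or for the
affine hull of $S_T(z)$. In each case $M_T$ increases with $T$, and
$\Gamma_sM_T\subset M_{T+s}$. If $M_T$ takes finitely many values,
then $M_\epsilon=M_{2\epsilon}$ for all small $\epsilon$. Then
$\Gamma_sM_\epsilon\subset M_\epsilon$ for $s\le\epsilon$, and hence
for all $s$ by (\ref{semigroup}). So $M_\epsilon$ is absorbing and
contains $z$, which forces $M_\epsilon=M_\infty$. An increasing family
of affine subspaces always takes finitely many values.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chambers}]
\emph{Part 1.} The boundary of a chamber $D$ is $H$-invariant and has
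empty interior, so it meets no cell. Thus each cell either lies in $D$
or is disjoint from $\overline D$. Since regular points are dense,
$\overline D$ is a union of closures of cells. There are finitely many
such unions, and $D$ is the interior of $\overline D$.

\emph{Part 2.} We have $D+E=D$, and the linear parts of the elements
of $H$ preserve $E$. So $H$ acts by affine maps on the open convex set
$\Omega:=D/E$, which contains no line. We may assume that $\Omega$ is
not a point. Let $\Omega^*$ be the cone of affine functions which are
non-negative on $\Omega$. It has non-empty interior, because $\Omega$
contains no line. Define the Koszul-Vinberg function
\[
F(x):=\log\int_{\Omega^*}e^{-\lambda(x)}\,\ud\lambda,\qquad x\in\Omega.
\]
For $x$ in a compact subset of $\Omega$ there is $c>0$ with
$\lambda(x)\ge c|\lambda|$ on $\Omega^*$. So $F$ is finite and smooth.
Its Hessian is the covariance matrix of the linear part of $\lambda$
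under a probability density, and is therefore positive definite. A
change of variables gives
\begin{equation}\label{relative}
F(hx)=F(x)-\log|\det h|,\qquad h\in H,
\end{equation}
where the determinant is that of the linear part acting on $\R^d/E$.
Hence $\nabla^2F$ is an $H$-invariant Riemannian metric on $\Omega$.

By Part 1, $D$ contains a cell, and its image $O\subset\Omega$ is an
open orbit. It contains a metric ball of some radius $r>0$ about one
of its points. By invariance it contains the ball of radius $r$ about
each of its points. Thus $O$ is also closed in $\Omega$, and so
$O=\Omega$.

\emph{Part 3.} Let $D$ be a chamber containing $z$. If $D=\R^d$, take
$G=0$. Otherwise regard $F$ as a function on $D$. By (\ref{relative}),
$\langle\nabla F(x),Ax+b\rangle$ is constant in $x$ for each
$(A,b)\in\fh$. Differentiating in $x$ gives
\begin{equation}\label{hessian}
\nabla^2F(x)(Ax+b)+A^\top\nabla F(x)=0.
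\end{equation}
Put $G:=\nabla^2F(z)$, so that $\ker G=E$. Since $\nabla F(z)$ is
orthogonal to $E$, it equals $-Gv$ for some $v$. Then (\ref{noise})
holds. By Part 2, $D$ is the inverse image of an open orbit in
$\R^d/E$, so it is a connected component of (\ref{domain}).

Conversely, suppose $(G,v)$ satisfies (\ref{noise}), and let $D$ be
the component of $z$ in (\ref{domain}). The action of $H$ and
equation (\ref{noise}) descend to $\R^d/\ker G$, and $D$ is the
inverse image of the orbit of $z$ there. We may therefore assume that
$G$ is positive definite and $D=Hz$. We must show that $D$ is convex
and contains no line.

We first construct a convex function. Put
$\chi(X):=\langle Gv,Xz\rangle$. For $X=(A,b)$ and $X'$ in $\fh$,
(\ref{noise}) gives
\[
\chi(XX')=\langle A^\top Gv,X'z\rangle=\langle GXz,X'z\rangle.
\]
This is symmetric in $X$ and $X'$, so $\chi$ vanishes on $[\fh,\fh]$.
Hence $\chi$ integrates to a homomorphism
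$\widetilde\chi:\widetilde H\to\R$ on the universal cover of $H$. Let
$H_z$ be the identity component of the stabiliser of $z$ in
$\widetilde H$. Then $\widetilde\chi$ vanishes on $H_z$. The natural
map $\varpi$ from $M:=\widetilde H/H_z$ to $D$ is a covering, and we
use it to define local affine coordinates on $M$. Now put
$F(hH_z):=-\widetilde\chi(h)$. Then $F(hm)=F(m)-\widetilde\chi(h)$,
and in local coordinates
\[\langle\nabla F(x),Xx\rangle=-\chi(X),\qquad X\in\fh.\]
Since $z$ is regular, $\nabla F=-Gv$ at the base point of $M$.
Equation (\ref{hessian}) holds as before, and comparison with
(\ref{noise}) shows that $\nabla^2F=G$ at the base point.

It follows by homogeneity that $|y|_m^2:=\langle\nabla^2F(m)y,y\rangle$
defines an invariant Riemannian metric on $M$. Also by homogeneity,
there are constants $r,c>0$ such that, for every $m\in M$,
\begin{itemize}
\item the segment from $\varpi(m)$ to $\varpi(m)+y$ lifts to a path
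starting at $m$ whenever $|y|_m<r$;
\item $|\langle\nabla F(m),y\rangle|\le c|y|_m$ for all $y$.
\end{itemize}

Fix $m$ and $y$. Let $\sigma:[0,t^*)\to M$ be the maximal lift of
$t\mapsto\varpi(m)+ty$ starting at $m$. If $t^*<\infty$, the first
property forces $(t^*-t)|y|_{\sigma(t)}\ge r$. Then
$(F\circ\sigma)''(t)\ge r^2(t^*-t)^{-2}$, and so
\begin{equation}\label{blowup}
F(\sigma(t))\to\infty\qquad\text{as }t\uparrow t^*.
\end{equation}

The set of endpoints of lifted segments starting at $m$ is open. We
show that it is closed. Let $\sigma_j:[0,1]\to M$ be such segments,
with $\sigma_j(1)\to m'$. Define $\sigma$ and $t^*$ using
$y:=\varpi(m')-\varpi(m)$. For $t<t^*$ with $t\le1$ we have
$\sigma_j(t)\to\sigma(t)$. Since $F\circ\sigma_j$ is convex, it follows
that $F(\sigma(t))\le\max\{F(m),F(m')\}$ for these $t$. By
(\ref{blowup}) we must have $t^*>1$, and then $m'=\sigma(1)$. As $M$ is
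connected, any two of its points are joined by a lifted segment. Hence
$D=\varpi(M)$ is convex.

Finally, suppose $D$ contains a line. Lift it to $M$, and let
$u:\R\to\R$ be the restriction of $F$ to the lift. Then $u''>0$, and
$(u')^2\le c^2u''$ by the second property. So $e^{-u/c^2}$ is positive
and concave on $\R$, and hence constant. This contradicts $u''>0$.
\end{proof}

We can now prove the results of Section 2.

\begin{proof}[Proof of Theorem \ref{structure}]
Part 1 is contained in Theorem \ref{chambers}. If $z$ is regular, then
$S_T(z)$ contains the cell $Hz$ by Theorem \ref{attainable}(3), so $z$
is spanning.

Let $z$ be spanning. By Theorem \ref{attainable}(4), every $K_T(z)$
has non-empty interior. By Theorem \ref{attainable}(3), this interior
is a chamber. So $T\mapsto K_T(z)$ takes finitely many values, and it
is constant by Theorem \ref{attainable}(4). Its value is the smallest
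convex absorbing set containing $z$. By Proposition \ref{invariance},
the closure of a chamber is absorbing iff (\ref{jumps}) and
(\ref{drift}) hold. With Theorem \ref{attainable}(1) this proves
Part 2.

In Part 3, the regular point $z$ lies in the interior of $K_T(z)$. By
Theorem \ref{chambers}(2), this interior is the single orbit $Hz$,
which lies in $S_T(z)$.

For the converse, let $D$ be a product of the stated kind. Its affine
automorphisms form a Lie group which acts transitively on $D$. Since
$D$ is connected, so does the identity component. Let
$X_1,\dots,X_k$ be a basis of the Lie algebra of this group, and take
$\Pi=0$ and $\gamma=\frac12\sum_iX_i^2$. Then $X_0=0$ and $D$ is a
cell. By Proposition \ref{invariance} and Theorem \ref{attainable},
$S_T(z)=\overline D$ for all $z\in D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{structure}(2), $\psi(z,T)=0$ iff $z\in\overline D$ for
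some chamber $D\subset C$ satisfying (\ref{jumps}) and (\ref{drift}).
The boundary of a chamber contains no regular point, so in fact
$z\in D$. Theorem \ref{chambers}(3) identifies the chambers containing
$z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonconvex}]
Let $t<T$, and let $g\in\Gamma_t$ be invertible. By Theorem
\ref{attainable}, the open set $Hz$ lies in $S_{T-t}(z)$, so
$g(Hz)\subset S_T(z)$. Thus $gz$ is an interior point of $S_T(z)$.
Invertible maps are dense in $\Gamma_t$, since $\Phi_t$ is a.s.\
invertible. Hence $S_T(z)$ is the closure of its interior, and so it
is the closure of the set of its regular points. Being $H$-invariant,
it is a union of closures of cells. There are finitely many such
unions, so $S_T(z)=S_\infty(z)$ by Theorem \ref{attainable}(4). The
remaining statements follow from Proposition \ref{invariance} and
Parts 1 and 2 of Theorem \ref{attainable}.
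\end{proof}

\begin{proof}[Proof of Theorem \ref{certain}]
If some chamber is safe for $C$, then $T_z=\infty$ a.s.\ for each of
its points $z$. Assume from now on that there is none. Then
$\psi(z)>0$ for all $z$, by Theorem \ref{structure}(2).

\emph{Part 1.} The support of the stationary law $\mu$ is absorbing,
so it does not lie in $C$. Thus $\mu$ charges a closed ball disjoint
from $C$. Since $\Phi_t^\circ\to0$ a.s., the difference of any two
solutions driven by $Y$ tends to zero. Hence $\mu$ is the only
invariant law of the chain $(V_j)_{j\in\mathbb N}$, and the stationary
chain is ergodic. It visits the ball infinitely often, and so every
solution a.s.\ leaves $C$.

\emph{Part 2.} Suppose no chamber of the homogeneous equation is safe
for $C^\infty$. Let $\widehat C\subset\R^{d+1}$ be the closed cone
generated by $C\times\{1\}$. Its section at height zero is
$C^\infty\times\{0\}$, and the matrix $\Phi_t$ acts at that height as
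$\Phi_t^\circ$. Apply Theorem \ref{structure}(2) to both equations. It
shows that for each unit vector $w\in\widehat C$ there is a time $t$
with
\[P(\Phi_tw\notin\widehat C)>0.\]
By Fatou's lemma this probability is lower semicontinuous in $w$. By
compactness there are $T<\infty$ and $\delta>0$ such that
$\psi(z,T)\ge\delta$ for all $z$. The Markov property now gives
$P(T_z>jT)\le(1-\delta)^j$ for all $z$ and $j$.

Conversely, let $D$ be a chamber of the homogeneous equation which is
safe for $C^\infty$. Take $y\in D$ and $z\in C$. Almost surely, all
the maps $\Phi_t^\circ$ and $\Phi_{t-}^\circ$ are invertible and map
$\overline D$ into itself, so they map $D$ into $D$. For $T<\infty$,
the set $\{\Phi_t^\circ y:t\le T\}$ therefore has compact closure in
the interior of $C^\infty$. For all large $j$ and all $t\le T$,
\[
\Phi_t(z+jy)=z+j\big(\Phi_t^\circ y+j^{-1}(\Phi_tz-z)\big)
\in z+C^\infty\subset C.
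\]
Thus $T_{z+jy}\to\infty$ a.s., and $\sup_zE(T_z)=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{undecidable}]
By Matiyasevich's theorem \cite{Mat} there is a polynomial
$Q(a,m_1,\dots,m_n)$ with integer coefficients such that no algorithm
decides, given $a\in\mathbb N$, whether $Q(a,\cdot)$ has a zero in
$\mathbb Z^n$. Let $q\ge1$ bound its degree. For
$x=(x_0,\dots,x_n)\in\R^{n+1}$, define the polynomials
\[
Q_a(x):=x_0^q\,Q(a,x_1/x_0,\dots,x_n/x_0),\qquad
M_a(x):=N_a(1+|x|^2)^q.
\]
Here $N_a\ge2$ is an integer, computed from the coefficients of $Q_a$,
such that $\sum_i|\partial_iQ_a(y)|\le M_a(x)/2$ whenever
$\max_i|y_i-x_i|\le1$. Put
\[
f_a(x):=Q_a(x)^2+(x_0-3)^2+M_a(x)^2\sum_{i=0}^n\sin^2x_i-1.
\]
We claim that $f_a$ takes a negative value iff $Q(a,\cdot)$ has an
integer zero. If $m$ is such a zero, then
$f_a(\pi,\pi m)=(\pi-3)^2-1<0$. Conversely, suppose $f_a(x)<0$. Then
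$|\sin x_i|<1/M_a(x)$ for each $i$, so there are integers $m_i$ with
\[|x_i-\pi m_i|\le\frac{\pi}{2M_a(x)}<1.\]
Since $2<x_0<4$, we have $m_0=1$. Since $|Q_a(x)|<1$, the mean value
theorem gives
\[
\pi^q|Q(a,m_1,\dots,m_n)|=|Q_a(\pi m_0,\dots,\pi m_n)|<1+\pi/4<\pi.
\]
So the integer $Q(a,m_1,\dots,m_n)$ is zero, and the claim is proved.

Put $r:=4q$. Let $\mathcal F$ be the span of the products
$\prod_{i=0}^n\phi_i(x_i)$, where each $\phi_i$ is a non-zero function
of the form $x^j\cos lx$ or $x^j\sin lx$ with integers
$0\le j,l\le r$. These products form a basis, and we use it to
identify $\mathcal F$ with $\R^d$. The space does not depend on $a$.
The operators $\partial_i$ have integer matrices on it, and each $f_a$
is a rational point of it, computable from $a$. The function
\[g(x):=\prod_{i=0}^nx_i^r(1+\cos x_i)^r\]
is another rational point, and $g\ge0$. In one variable,
$x^r(1+\cos x)^r=\sum_{|l|\le r}c_lx^re^{\mathrm ilx}$ with every
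$c_l\ne0$. Its minimal annihilating polynomial in $\ud/\ud x$ is
therefore $\prod_{|l|\le r}(s-\mathrm il)^{r+1}$, and its derivatives
span all the one-variable functions $\phi_i$. Consequently the partial
derivatives of $g$, of all orders, span $\mathcal F$.

Let $\beta=(\beta^0,\dots,\beta^n)$ and $W$ be independent standard
Brownian motions. Define a GOU in $\mathcal F$ by the Stratonovich
equation
\[
\ud V_t=\sum_{i=0}^n\partial_iV_t\circ\ud\beta_t^i
+V_t\circ\ud W_t+(g-V_t)\,\ud t,
\]
and let $C:=\{f\in\mathcal F:f(0)\ge0\}$. The It\^o coefficients are
rational. The solution started at $f$ is
\[
V_t(x)=e^{W_t-t}f(x+\beta_t)
+\int_0^te^{W_t-W_s-(t-s)}g(x+\beta_t-\beta_s)\,\ud s.
\]
The norm of translation by $y$ on $\mathcal F$ grows polynomially in
$|y|$. So $\int_0^\infty e^{W_s-s}g(\cdot+\beta_s)\,\ud s$ converges
a.s., and its law is stationary. The bracket of the noise field
$f\mapsto f$ with the drift $f\mapsto g-f$ is, up to sign, the
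constant field $g$. Further brackets with the fields $\partial_i$ give
all the partial derivatives of $g$ as constant fields. These span
$\mathcal F$, so H\"ormander's theorem \cite[\S2.3]{Nualart} gives
smooth transition densities.

If $f\ge0$ on $\R^{n+1}$, then $V_t(0)\ge0$ for all $t$, so
$\psi(f,T)=0$. Suppose instead that $f(y)<0$ for some $y$. Translation
by $y$ belongs to $H$, so $f(\cdot+y)\in S_T(f)\setminus C$ by Theorem
\ref{attainable}(3). Hence $\psi(f,T)>0$. It follows that
$\psi(f_a,T)=0$ iff $Q(a,\cdot)$ has no integer zero, and no algorithm
decides this.
\end{proof}

\end{document}
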